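# The class number of a finite group is bounded by the 5/3-th power of the order of a nilpotent subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract:** Sam Tertooy has recently observed that a finite group may have more conjugacy classes than any of its nilpotent subgroups has elements, while Quanfu Yan has shown that this never happens in a solvable group. We prove that every finite group $G$ has a nilpotent subgroup $N$ with $k(G)\le |N|^{5/3}$, which improves the exponent $58/21$ of Martin Liebeck and László Pyber. We also prove that the exponent can be taken arbitrarily close to $1$ once finitely many simple groups are excluded as composition factors. Both statements rest on a sharp covering theorem: $G$ is the union of the conjugates of at most $|G|_2^{2/3}$ solvable subgroups. An Appendix gives a proof of the solvable case.

## 1. Introduction

**1.1.** Two recent papers have changed the status of a question of Liebeck and Pyber. For a finite group $G$, let $k(G)$ be the number of its conjugacy classes and $\nu(G)$ the largest order of a nilpotent subgroup. Liebeck and Pyber [11] proved that $k(G)\le\nu(G)^c$ for an absolute constant $c<58/21$, and asked whether one can take $c=1$; this is Problem 14.54 in [10]. Tertooy [15] gave a negative answer: for infinitely many odd $q$, the group $\mathrm{PGL}_2(q)$ has $q+2$ classes and no nilpotent subgroup of order greater than $q+1$.

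**1.2.** In the other direction, Yan [17] answered a question of Thompson by bounding the class number of a solvable group by the order of a nilpotent injector. In particular
$$k(S)\le \nu(S)\quad\text{for every finite solvable group } S. \tag{1.2.1}$$
His theorem also covers the groups whose Fitting subgroup $F$ contains its centralizer and which are $p$-solvable for all primes $p$ dividing $|F|$. Related comparisons between the class numbers of a group and of its subgroups are studied by Malle, Navarro and Robinson [12]. For arbitrary finite groups we know of no exponent in the literature smaller than that of [11].

**1.3.** Two questions remain. How small can the exponent be for all finite groups? And does the inequality proposed by Liebeck and Pyber become true asymptotically when the simple groups involved are large? We answer the second question affirmatively. We do not determine the best exponent in the first, but we show that it lies between $1.0333$ and $5/3$. The lower bound exceeds the value $\log 13/\log 12=1.0322\ldots$ given by $\mathrm{PGL}_2(11)$.

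**1.4.** Our method is to cover $G$ by few conjugacy classes of solvable subgroups. This reduces to a fixed point statement for the automorphism groups of simple groups, which we verify using the Classification of the Finite Simple Groups. Since [17] is a preprint, the Appendix derives (1.2.1) from the $k(GV)$ theorem; the result is Yan's.

**1.5.** Apart from algebraic groups and their automorphism groups, all groups are finite. We write $m_2$ for the $2$-part of an integer $m$. We denote by $a(G)$ the product of the numbers $|T|_2$, where $T$ runs over the non-abelian composition factors of $G$ counted with multiplicity, and we set
$$\omega(G)=a(G)^{2/3}. \tag{1.5.1}$$
The first main theorem reads as follows.

**Theorem 1.6.** *Every finite group $G$ satisfies*
$$k(G)\le \omega(G)\,\nu(G)\le \nu(G)^{5/3}. \tag{1.6.1}$$
*Moreover, for every $\varepsilon>0$ there is an integer $N(\varepsilon)$ such that*
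$$k(G)\le\nu(G)^{1+\varepsilon} \tag{1.6.2}$$
*whenever all the non-abelian composition factors of $G$ have order at least $N(\varepsilon)$.*

## 2. The obstruction to exponent one

**2.1.** Tertooy's examples show that (1.6.2) fails for $\varepsilon=0$, however large the composition factors are. Since $k$ and $\nu$ are multiplicative on direct products, the powers of $\mathrm{PGL}_2(11)$ show that it is not enough to assume that $G$ itself is large. A subdirect product gives a slightly stronger obstruction.

**2.2.** Set $X=\mathrm{PGL}_2(11)$ and $T=\mathrm{PSL}_2(11)$, so that $k(X)=13$. A nontrivial nilpotent subgroup centralizes a nontrivial element. The centralizers of such elements in $X$ are $C_{10},C_{11},C_{12},D_{20},D_{24}$, and in $T$ they are $C_5,C_6,C_{11},D_{12}$. Hence $\nu(X)=12$ and $\nu(T)=11$.

Let $G$ be the subgroup of index $2$ in $X^8$ formed by the tuples with an even number of entries outside $T$. By [6] we have $k(G)\ge 13^8/2$. Let $N$ be a nilpotent subgroup of $G$, with projections $N_1,\dots,N_8$. If all the $N_i$ lie in $T$, then $|N|\le 11^8<12^8/2$. Otherwise $\prod N_i$ is not contained in $G$, and $|N|\le 12^8/2$. Therefore
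$$\frac{\log k(G)}{\log\nu(G)}\ \ge\ \frac{\log(13^8/2)}{\log(12^8/2)}\ >\ 1.0333 . \tag{2.2.1}$$

**2.3.** By (1.2.1), each of these examples has more classes than any of its solvable subgroups, so several solvable subgroups must be used at once. Let $s(G)$ be the least number of solvable subgroups whose conjugates cover $G$. For coverings by conjugates of arbitrary proper subgroups, see Bubboloni and Praeger [3]. We compare $s$ with $\omega$, which satisfies
$$\omega(G)=\omega(N)\,\omega(G/N)\ \text{ for } N\trianglelefteq G,\qquad \omega(H)\le\omega(G)\ \text{ for } H\le G. \tag{2.3.1}$$
For the inequality, intersect $H$ with a composition series of $G$. A subgroup $Y$ of an abelian factor has $a(Y)=1$, and a subgroup $Y$ of a non-abelian factor $T$ has $a(Y)\le|Y|_2\le|T|_2$.

**2.4.** The Janko group $J_1$ has Sylow $2$-subgroups of order $8$. It has elements of orders $7,11,15,19$, and by its list of maximal subgroups [5] no proper subgroup contains elements of two of these orders. Considering the projections onto the factors of $G=(J_1)^m$, we obtain $s(G)\ge 4^m=|G|_2^{2/3}$. Thus equality holds infinitely often in our second main theorem.

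**Theorem 2.5.** *Every finite group $G$ satisfies*
$$s(G)\le\omega(G)\le |G|_2^{2/3}. \tag{2.5.1}$$

## 3. Proof of the second main theorem

**3.1.** Let $T$ be a non-abelian simple group. We call a finite $\mathrm{Aut}(T)$-set $\Delta$ *admissible* if every element of $\mathrm{Aut}(T)$ fixes a point of $\Delta$ and $T$ has at least two orbits on $\Delta$. Its *cost* is
$$\kappa(\Delta)=\sum_{\delta}\omega(T_\delta), \tag{3.1.1}$$
where $\delta$ runs over representatives of the $T$-orbits. If the stabilizers are solvable, the cost is the number of orbits.

**Proposition 3.2.** *Every non-abelian simple group $T$ has an admissible set of cost at most $\omega(T)$.*

**3.3.** Let us first deduce Theorem 2.5, by induction on $|G|$. Let $N$ be a minimal normal subgroup of $G$. If $N$ is abelian, then $s(G)\le s(G/N)\le\omega(G)$.

Otherwise $N=T^m$; choose $\Delta$ as in Proposition 3.2. As there are at least two orbits, every $T_\delta$ is a proper subgroup of $T$. The group $G$ acts on $\Delta^m$ through $\mathrm{Aut}(T)\wr S_m$. Every element has a fixed point: on each cycle of coordinates, choose a point fixed by the cycle product and transport it along the cycle. Hence $G$ is covered by the conjugates of the proper subgroups $G_\delta$, where $\delta=(\delta_1,\dots,\delta_m)$ runs over representatives of the $N$-orbits on $\Delta^m$.

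Now $G_\delta\cap N=\prod_i T_{\delta_i}$, and $G_\delta/(G_\delta\cap N)$ embeds in $G/N$. By induction and (2.3.1),
$$s(G)\le\sum_\delta\omega(G_\delta)\le\omega(G/N)\,\kappa(\Delta)^m\le\omega(G). \tag{3.3.1}$$
The rest of this section proves Proposition 3.2. We write $\mathsf p(n)$ for the number of partitions of $n$.

**Lemma 3.4.** *We have $\mathsf p(n)\le(3/2)^n$ for $n\ge0$, and $\mathsf p(n)\le\omega(A_n)$ for $n\ge16$.*

**Proof:** For $n\ge44$, both follow from $\mathsf p(n)<\exp(\pi\sqrt{2n/3})$ [1, Theorem 14.5] and $|A_n|_2\ge 2^{n-1}/(n+1)$. For $n\le43$ they are read from a table of $\mathsf p(n)$. ∎

**3.5.** *Alternating groups.* Let $T=A_n$ with $n\ge7$; the groups $A_5$ and $A_6$ will be treated as $\mathrm{PSL}_2(5)$ and $\mathrm{PSL}_2(9)$. For $m\le4$ set $Y_m=S_m$. For $m\ge5$ let $Y_m\le S_m$ be an iterated wreath product of the groups $\mathrm{AGL}_1(\ell)$, where $\ell$ runs over the prime factors of $m$ with multiplicity. Then $Y_m$ is solvable and contains an $m$-cycle. For $m\geq2$ it also contains an odd permutation.

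Call a partition $\lambda$ of $n$ *reduced* if any two of its parts have sum at least $5$, and set $Y_\lambda=\prod_i Y_{\lambda_i}$. Starting from the cycle type of $x\in S_n$, merge two parts whenever their sum is at most $4$. This ends in a reduced partition $\lambda$, and $x$ is conjugate into $Y_\lambda$. So the disjoint union of the sets $S_n/Y_\lambda$ is admissible, and its cost is the number of reduced partitions.

For $n=7$ this number is $4=\omega(A_7)$. A reduced partition has at most one part smaller than $3$. For $n=8,\dots,15$ the numbers of partitions with the latter property are
$$7,\ 9,\ 12,\ 15,\ 20,\ 25,\ 32,\ 40,$$
whereas $\omega(A_n)\ge16$ for $n\ge8$ and $\omega(A_n)\ge64$ for $n\ge12$. For $n\ge16$ we apply Lemma 3.4.

**3.6.** *Sporadic groups and the Tits group.* All numerical data here come from [5]. Set $A=\mathrm{Aut}(T)$, so that $|A:T|\le2$. Let $Z$ run over representatives of the $A$-classes of maximal cyclic subgroups of $A$. Choose $y\in N_A(Z)$ with $\langle y\rangle T=N_A(Z)T$. The disjoint union of the sets $A/Z\langle y\rangle$ is admissible and has solvable stabilizers. Its cost is the number of $T$-classes of maximal cyclic subgroups of $A$.

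This cost is at most $m_1+m_2$, where $m_1$ is the number of classes of maximal cyclic subgroups of $T$ and $m_2$ is the number of classes of $A$ outside $T$. In particular it is at most $|A:T|\,k(T)$. The latter number is at most $\omega(T)$ except for $J_1$ and the following groups, for which the finer bound suffices.

| $T$ | $M_{11}$ | $M_{12}$ | $J_2$ | $J_3$ | $McL$ | $Ly$ |
|---|---|---|---|---|---|---|
| $m_1+m_2\le$ | $4$ | $6+9$ | $7+11$ | $7+13$ | $8+14$ | $39$ |
| $\omega(T)\ge$ | $6$ | $16$ | $25$ | $25$ | $25$ | $40$ |

The group $J_1$ has no outer automorphisms, and has one class of cyclic subgroups for each of its element orders $1,2,3,5,6,7,10,11,15,19$. Thus the coset spaces of $7{:}6$, $11{:}10$, $19{:}6$ and $D_6\times D_{10}$ form an admissible set of cost $4=\omega(J_1)$.

**3.7.** *Groups of Lie type.* Write $T=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group of rank $r$ over $\overline{\mathbb F}_p$ and $F$ is a Steinberg endomorphism. We regard $\mathrm{PSL}_2(4)$, $\mathrm{PSL}_3(2)$, $\mathrm{PSL}_4(2)$ and $\mathrm{PSU}_4(2)$ as $\mathrm{PSL}_2(5)$, $\mathrm{PSL}_2(7)$, $A_8$ and $\mathrm{PSp}_4(3)$.

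We use the following facts from [8, §§1.15 and 2.5]. Let $\mathcal A$ be the group generated by the bijective endomorphisms of $\mathbf G$, and $\mathcal A_0$ the subgroup of automorphisms of the algebraic group $\mathbf G$.

- The group $\mathcal A_0$ is a normal torsion subgroup, and $\mathcal A/\mathcal A_0$ is infinite cyclic.
- For $\sigma\in\mathcal A\setminus\mathcal A_0$, one of $\sigma^{\pm1}$ is a Steinberg endomorphism.
- Restriction gives $\mathrm{Aut}(T)\cong C_{\mathcal A}(F)/\langle F\rangle$.

Consequently $\mathrm{Aut}(T)$ acts on the finite set $\Delta_0$ of pairs $(\mathbf P,\mathbf S)$, where $\mathbf P$ is an $F$-stable parabolic subgroup, possibly $\mathbf G$, and $\mathbf S$ is an $F$-stable maximal torus of $\mathbf P/R_u(\mathbf P)$. The next lemma combines standard arguments of Borel, Tits and Steinberg.

**Lemma 3.8.** *Let $x\in C_{\mathcal A}(F)$, and let $\mathbf P$ be minimal among the parabolic subgroups stable under $A=\langle x,F\rangle$. Then $\mathbf L=\mathbf P/R_u(\mathbf P)$ has an $A$-stable maximal torus.*

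**Proof:** The abelian group $A$ has two generators and torsion-free rank one. So $A=\langle\sigma\rangle\times\langle\tau\rangle$, with $\sigma$ a Steinberg endomorphism and $\tau\in\mathcal A_0$. The group $\mathbf C=C_{\mathbf L}(\tau)^\circ$ is $\sigma$-stable, and has a $\sigma$-stable Borel subgroup by [14, 7.2]. The unipotent radical $\mathbf U$ of this Borel subgroup is $A$-stable.

If $\mathbf U\ne1$, the construction of Borel and Tits [2] attaches to $\mathbf U$ a proper parabolic subgroup of $\mathbf L$. It is obtained by repeatedly taking normalizers and unipotent radicals, so it is $A$-stable. This contradicts the minimality of $\mathbf P$. Hence $\mathbf C$ is a torus.

Now $\mathbf M=C_{\mathbf L}(\mathbf C)$ is connected, reductive and $A$-stable. Its derived group $\mathbf D$ satisfies $C_{\mathbf D}(\tau)^\circ\le\mathbf C\cap\mathbf D\le Z(\mathbf D)$, so $C_{\mathbf D}(\tau)$ is finite. A connected group having an automorphism with finitely many fixed points is solvable [14, 10.12]. Thus $\mathbf D=1$, and $\mathbf M$ is a maximal torus of $\mathbf L$. ∎

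**3.9.** Let $W$ be the Weyl group of $\mathbf G$. By the Lang–Steinberg theorem (see [4, §3.3]), the $T$-orbits on $\Delta_0$ correspond to the pairs $(J,[w])$, where $J$ is an $F$-stable set of simple reflections and $[w]$ is an $F$-conjugacy class of $W_J$. The corresponding stabilizer is an extension of a solvable normal subgroup by the $F$-centralizer $C_{W_J,F}(w)$. The number of $F$-classes equals the number of $F$-stable conjugacy classes. Therefore $\Delta_0$ is admissible and
$$\kappa(\Delta_0)=\sum_{(J,[w])}\omega\big(C_{W_J,F}(w)\big)\le\sum_J k(W_J)\,\omega(W_J). \tag{3.9.1}$$

We shall use
$$k(W_J)\le3^{|J|}\ \text{ always},\qquad k(W_J)\le2^{|J|}\ \text{ if } J \text{ is simply laced}. \tag{3.9.2}$$
It suffices to check this on irreducible types.

- In type $A_j$, bound partitions by compositions; in type $B_j$, bound pairs of partitions by signed compositions.
- In types $G_2,F_4,E_6,E_7,E_8$ the class numbers are $6,25,25,60,112$.
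- In types $D_4,\dots,D_8$ they are $13,18,37,55,100$.
- For $j\ge8$, Lemma 3.4 gives $k(W(B_j))\le(j+1)(3/2)^j\le2^j$. Moreover $k(W(D_j))=\frac12\big(k(W(B_j))+3\mathsf p(j/2)\big)\le k(W(B_j))$, where $\mathsf p(j/2)=0$ for odd $j$.

Our lower bounds for $|T|_2$ come from the order formulae. For odd $q$ we use $(q^i-1)_2\ge4\,i_2$ when $i$ is even. For even $q$, the number $|T|_2$ is the order of a maximal unipotent subgroup.

**3.10.** *Types $B$, $C$ and $D$.* In types $B_r$ and $C_r$ with $r\ge2$ we have $|T|_2\ge8^r(r!)_2/2$ and $a(W)\le(r!)_2/2$. By (3.9.1) and (3.9.2),
$$\kappa(\Delta_0)\le4^r\omega(W)\le\omega(T).$$

In types $D_r$ and ${}^2D_r$ with $r\ge4$ we have $|T|_2\ge8^{r-1}((r-1)!)_2$. For $r=4$ the cost is at most $81<\omega(T)$. For $r\ge5$ we have $a(W)=(r!)_2/2$, so it suffices to show
$$(r_2/2)^{2/3}\sum_Jk(W_J)\le4^{r-1}. \tag{3.10.1}$$
The sum is at most $3^r$, which proves (3.10.1) for $r=5,6,7$ and for $r\ge9$. For $r=8$ the sum is at most $3^8-2^8+100=6405$, and $4^{2/3}\cdot6405<4^7$.

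**3.11.** *Exceptional types other than ${}^2G_2$.* In types ${}^2B_2$, $G_2$ and ${}^3D_4$, the group $W$ is solvable and the numbers of orbits are $1+3$, $1+2+2+6$ and $1+2+2+7$, while $\omega(T)\ge16$. In types $F_4$ and ${}^2F_4$ the cost is at most $4^4$, while $|T|_2\ge2^{15}$.

In types $E_6$ (twisted or not), $E_7$ and $E_8$ we have, respectively, $|T|_2\ge2^{17},2^{23},2^{30}$ and $\omega(W)=16,64,256$. For proper $J$ we have, respectively, $\omega(W_J)\le4,16,64$, and $\omega(W_J)=1$ if $|J|\le3$. Hence the costs are at most
$$\begin{aligned}233+4\cdot432+16\cdot25&=2361<2^{34/3},\\ 16\cdot3^7+64\cdot60&=38832<2^{46/3},\\ 64\cdot3^8+256\cdot112&=448576<2^{20}.\end{aligned}$$
In the remaining types we may have to discard some orbits of $\Delta_0$.

**Lemma 3.12.** *Let $q$ be an odd power of $p$, and let $F$ be the map $z\mapsto z^q$. Then every $x\in\mathrm{P\Gamma L}_2(q)$ fixes an $F$-orbit on $\mathbb P^1(\mathbb F_{q^2})$.*

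**Proof:** Replacing $x$ by another generator of $\langle x\rangle$, we may assume that it is induced by a map $\sigma\colon z\mapsto g(z^{q_0})$ of $\mathbb P^1(\overline{\mathbb F}_p)$, where $g\in\mathrm{PGL}_2(q)$ and $q=q_0^e$. Here $e$ is odd. The map $\sigma$ commutes with $F$, and $\sigma^e=Fh$ for some $h\in\mathrm{PGL}_2(q)$, which then commutes with $\sigma$.

If $h\ne1$, then $\sigma$ permutes the one or two fixed points of $h$. If $h=1$, take any fixed point of $\sigma$. In both cases we find $z$ with $hz=z$ and $\sigma^2z=z$. Then $Fz=\sigma^ez=\sigma z$, and $\{z,Fz\}$ is the required orbit. ∎

**3.13.** *Types $A_1$ and ${}^2G_2$.* For $T=\mathrm{PSL}_2(q)$ we have $\kappa(\Delta_0)=3$, which suffices if $|T|_2\ge8$. Otherwise $q\equiv\pm3\pmod 8$, so $q$ is an odd power of $p$. By Lemma 3.12, the $F$-orbits on $\mathbb P^1(\mathbb F_{q^2})$ then form an admissible set of cost $2<4^{2/3}$.

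Let $T={}^2G_2(q)$, with $q\ge27$ an odd power of $3$. Here $\omega(T)=4$ and $\mathrm{Out}(T)$ has odd order. The set $\Delta_0$ has five orbits, all with solvable stabilizers: the Borel subgroups and four classes of tori. We claim that the maximally split tori, which have $q-1$ rational points, can be discarded.

Suppose that $x\in\mathrm{Aut}(T)$ fixes such a torus. If $x$ has odd order, it fixes both $F$-stable Borel subgroups containing the torus. Otherwise $x$ centralizes an involution $t\in T$, and $C_T(t)=\langle t\rangle\times\mathrm{PSL}_2(q)$ [16]. By Lemma 3.12, $x$ normalizes a subgroup of this $\mathrm{PSL}_2(q)$ of one of two kinds.

- A Sylow $3$-subgroup. It lies in a unique $F$-stable Borel subgroup, which $x$ therefore fixes.
- A cyclic subgroup $Z$ of odd order $(q+1)/4>1$. The group $C_{\mathbf G}(t)$ has type $A_1A_1$ and $F$ interchanges its two factors. So the connected centralizer of $Z$ in it is a maximal torus, stable under $F$ and $x$. It is not maximally split, since it contains $Z$.

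We obtain an admissible set of cost $4$.

**3.14.** *Types $A_{n-1}$ and ${}^2A_{n-1}$, $n\ge3$.* Here
$$|T|_2\ge2^{\lfloor3(n-1)/2\rfloor}\,(n!)_2. \tag{3.14.1}$$
For odd $q$, use $|T|_2=\prod_{i=2}^n(q^i-\epsilon^i)_2/(n,q-\epsilon)_2$ with $\epsilon=\pm1$, and for even $n$ cancel the denominator against the factor $i=3$. For even $q$, the bound follows from $|T|_2=q^{n(n-1)/2}$ and our conventions in 3.7.

The type of a parabolic subgroup is a composition $(m_1,\dots,m_\ell)$ of $n$. Let $\Delta_1\subseteq\Delta_0$ consist of the pairs whose type is nondecreasing, nonincreasing or palindromic. This subset is $\mathrm{Aut}(T)$-stable; we show that it is admissible.

If $T$ is unitary, or if $T$ is linear and $x\in\mathrm{Aut}(T)\setminus\mathrm{P\Gamma L}_n(q)$, then every parabolic subgroup stable under $F$ and $x$ has palindromic type, and Lemma 3.8 applies. So let $x$ be induced by a $\psi$-semilinear bijection $g$ of $V=\mathbb F_q^n$, where $\psi$ has order $e$ and fixed field $E$. By Lemma 3.8 it suffices to find a maximal $g$-stable flag of nondecreasing type.

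The primary components of $g^e$ over $E$ are $g$-stable $\mathbb F_q$-subspaces. On the component of an irreducible polynomial $f\in E[t]$, every composition factor is a simple module for $\mathbb F_q[t;\psi]/(f(t^e))$. Since $f(0)\neq0$, this algebra is simple [9, Chapter 1], so these factors all have the same dimension. Ordering the components by this dimension gives the required flag.

**3.15.** Set $b(m)=\sum_w\omega(C_{S_m}(w))$, where $w$ runs over representatives of the classes of $S_m$. By (3.9.1), a type $(m_1,\dots,m_\ell)$ contributes $\prod_ib(m_i)$ to the cost in the linear case. In the unitary case it contributes at most this, since each pair of blocks interchanged by $F$ is counted only once.

For $m=1,\dots,7$ the numbers $b(m)$ are at most $1,2,3,5,9,14,20$. We claim that, for all $m$,
$$b(m)\le2^{m-1}. \tag{3.15.1}$$
If $w$ has $j$ cycles, then $\omega(C_{S_m}(w))\le\omega(S_j)$. This equals $1$ for $j\le4$ and is at most $2^{2(j-2)/3}$ otherwise. There are at most $\mathsf p(m-j)\le2^{2(m-j)/3}$ such classes. Hence, for $m\ge5$,
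$$b(m)\le(3/2)^m+(m-4)\,2^{2(m-2)/3},$$
and each of the two terms is at most $2^{m-2}$. This proves (3.15.1).

**3.16.** Let $n=3$. If $T$ is unitary, the cost is $4<16^{2/3}$. If $T$ is linear, the cost is $8$, which suffices when $|T|_2\ge32$. In the remaining case $|T|_2=16$ and $q\equiv3\pmod8$. If $x$ has a minimal stable parabolic subgroup of type $(1,2)$ or $(2,1)$, then it acts semilinearly and irreducibly on the two-dimensional factor of the flag. By Lemma 3.12 it fixes a non-split torus of the Levi quotient. We may thus discard the split tori for these two types, and the cost becomes $6<16^{2/3}$.

For $n=4,\dots,7$, summing over the permitted types and using (3.14.1) gives the following.

| $n$ | 4 | 5 | 6 | 7 |
|---|---|---|---|---|
| $\kappa(\Delta_1)\le$ | 22 | 57 | 125 | 292 |
| $\omega(T)\ge$ | 25 | 64 | 161 | 406 |

Finally let $n\ge8$. By (3.15.1), a type with $\ell$ parts contributes at most $2^{n-\ell}$. Among the monotone types there is one with $\ell=1$, at most $2\lfloor n/2\rfloor$ with $\ell=2$, and at most $2(\mathsf p(n)-1-\lfloor n/2\rfloor)$ with $\ell\ge3$. The palindromic types with $\ell$ parts correspond to the symmetric subsets of $\{1,\dots,n-1\}$ of size $\ell-1$. Adding up, we get $\kappa(\Delta_1)\le2^{n-1}e(n)$, where
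$$e(n)=\tfrac12\big(\mathsf p(n)+\lfloor n/2\rfloor+1\big)+\tfrac32\,(5/4)^{\lfloor(n-1)/2\rfloor}. \tag{3.16.1}$$
For $n\le15$ we compare this with (3.14.1).

| $n$ | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|
| $e(n)\le$ | 17 | 22 | 28 | 36 | 47 | 60 | 78 | 100 |
| $2^{1-n}\omega(T)\ge$ | 20 | 25 | 32 | 40 | 80 | 101 | 128 | 161 |

For $n\ge16$ we have $\omega(A_n)\ge2^{n/3}$. So Lemma 3.4 and (3.14.1) give
$$e(n)\le\tfrac12\,\mathsf p(n)+\tfrac34\,2^{n/3}\le\tfrac54\,\omega(A_n)\le2^{1-n}\omega(T).$$
This completes the proof of Proposition 3.2, and hence of Theorem 2.5. ∎

## 4. Proof of the first main theorem

**4.1.** Let $S_1,\dots,S_{s(G)}$ be solvable subgroups whose conjugates cover $G$. Every conjugacy class of $G$ contains a class of some $S_i$. By (1.2.1),
$$k(G)\le\sum_ik(S_i)\le s(G)\,\nu(G). \tag{4.1.1}$$
Sylow $2$-subgroups are nilpotent, so $a(G)\le|G|_2\le\nu(G)$. Thus Theorem 2.5 yields (1.6.1).

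**4.2.** For a non-abelian simple group $T$, let $\kappa(T)$ be the least cost of an admissible set, and $\mu(T)$ the largest order of a Sylow subgroup. For any $G$, let $\kappa(G)$ and $\mu(G)$ be the products of these numbers over the non-abelian composition factors. We claim that
$$s(G)\le\kappa(G). \tag{4.2.1}$$
We argue by induction on $|G|$, choosing a minimal normal subgroup $N$. The case where $N$ is abelian is clear. If $N=T^m$, cover $G/N$ by the conjugates of at most $\kappa(G/N)$ solvable subgroups $H/N$. Let each $H$ act on $\Delta^m$ as in 3.3, with $\Delta$ of least cost. Applying Theorem 2.5 to the stabilizers gives $s(H)\le\omega(H/N)\,\kappa(T)^m=\kappa(T)^m$. This proves (4.2.1).

**4.3.** Next, $G$ has a solvable subgroup of order at least $\mu(G)$. Indeed, let $N$ be as above, and by induction let $H/N$ be a solvable subgroup of order at least $\mu(G/N)$. If $N$ is abelian, take $H$. If $N=T^m$, let $Q$ be a Sylow subgroup of $N$ of order $\mu(T)^m$. By the Frattini argument we can choose $Y\le N_H(Q)$ minimal subject to $YN=H$. Then $Y\cap N\le\Phi(Y)$, so $Y$ is solvable, and $QY$ is the required subgroup.

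By the theorem of Pálfy and Wolf [13, §3], a solvable group $S$ with Fitting subgroup $F(S)$ satisfies $|S:F(S)|\le|F(S)|^{9/4}$. Therefore
$$\mu(G)\le\nu(G)^4. \tag{4.3.1}$$

**4.4.** Finally, $\log\kappa(T)/\log\mu(T)$ tends to $0$ as $|T|$ tends to infinity. For $T=A_n$ this follows from $\kappa(T)\le\mathsf p(n)<\exp(\pi\sqrt{2n/3})$ and $\mu(T)\ge2^{n-1}/(n+1)$.

For $T$ of Lie type, (3.9.1) and (3.9.2) give $\kappa(T)\le4^r|W|_2\le16^r$. Let $q$ be the common absolute value of the eigenvalues of $F$ on the character lattice. There are at least $r^2/2$ positive roots, so $\mu(T)\ge q^{r^2/2}$. The ratio is thus at most $8/(r\log_2q)$, and only finitely many $T$ have $r\log_2q$ below a given bound.

Choose $N(\varepsilon)$ such that $\kappa(T)\le\mu(T)^{\varepsilon/4}$ whenever $|T|\ge N(\varepsilon)$. For $G$ as in the second part of Theorem 1.6, we get from (4.1.1), (4.2.1) and (4.3.1)
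$$k(G)\le\kappa(G)\,\nu(G)\le\mu(G)^{\varepsilon/4}\,\nu(G)\le\nu(G)^{1+\varepsilon}.\qquad∎$$

## Appendix: Class numbers of solvable groups

**A1.** We prove Yan's inequality (1.2.1). The main ingredient is the $k(GV)$ theorem, completed in [7]: *if a $p'$-group $Y$ acts faithfully on an elementary abelian $p$-group $U$, then $k(U\rtimes Y)\le|U|$.*

We also use standard consequences of Clifford theory (see [6] for ordinary characters). Let $l(X)$ be the number of $p$-regular classes of $X$, and let $D\trianglelefteq X$.

- We have $k(X)\le|D|\,k(X/D)$.
- At most $k(X_\varphi/D)$ irreducible characters lie over a given $\varphi\in\mathrm{Irr}(D)$. At most $l(X_\varphi/D)$ irreducible Brauer characters lie over a given $\varphi\in\mathrm{IBr}(D)$.
- If $X$ acts on an abelian group $U$ with dual $U^*$, then $k(U\rtimes X)=\sum_{\lambda\in U^*/X}k(X_\lambda)$.

**A2.** Let a solvable group $C$ act on an elementary abelian $p$-group $E$, with kernel a $p$-group. Then
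$$\sum_{\lambda\in E/C}l(C_\lambda)\le|E|. \tag{A2.1}$$
Indeed, the sum counts the $C$-orbits of pairs $(\lambda,y)$, where $y$ is a $p$-regular element fixing $\lambda$. Each orbit contains a pair with $y$ in a fixed Hall $p'$-subgroup $Y$. So the sum is at most $k(E^*\rtimes Y)\le|E|$.

**Lemma A3.** *Let a solvable group $X$ act on an elementary abelian $p$-group $U$ with kernel $M$, and let $P/M$ be a Sylow $p$-subgroup of $X/M$. Then $k(U\rtimes X)\le|U|\,k(P)$.*

**Proof:** Decomposing elements into their $p$-parts and $p'$-parts, we get
$$k(U\rtimes X)=\sum_u\ \sum_{\lambda\in C_{U^*}(u)/C_X(u)}l\big(C_X(u)_\lambda\big),$$
where $u$ runs over representatives of the classes of $p$-elements of $X$. Fix $u$, and set $C=C_X(u)$, $D=C\cap M$ and $E=C_{U^*}(u)$. By A1, the inner sum is at most
$$\sum_{\varphi\in\mathrm{IBr}(D)/C}\ \sum_{\lambda\in E/C_\varphi}l\big((C_\varphi/D)_\lambda\big).$$
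By Thompson's $A\times B$ lemma, the kernel of $C/D$ on $E$ is a $p$-group. So (A2.1) bounds this double sum by $|U|$ times the number of $C$-orbits on $\mathrm{IBr}(D)$. By Brauer's permutation lemma, that is the number of $C$-classes of $p$-regular elements of $D$.

Summed over $u$, these numbers count the classes of $X$ whose elements have their $p'$-part in $M$. Each such class meets $P$. ∎

**Lemma A4.** *Let a solvable group $H$ act faithfully on an abelian group $V$ with elementary abelian Sylow subgroups. Then*
$$k(V\rtimes H)\le|V|\prod_{p\,\mid\,|V|}\big|C_H(O_{p'}(V))\big|_p. \tag{A4.1}$$

**Proof:** We use induction on the number of primes dividing $|V|$; the case $V=1$ is trivial. Write $V=U\times V_1$ with $U=O_p(V)\ne1$. Set $K=C_H(U)$, and let $H_1/K$ be a Sylow $p$-subgroup of $H/K$. The group $Z=C_{H_1}(V_1)$ meets $K$ trivially, so it is a $p$-group, of order at most $|C_H(V_1)|_p$. Lemma A3, applied to $X=V_1\rtimes H$, gives
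$$k(V\rtimes H)\le|U|\,k(V_1\rtimes H_1)\le|U|\,|Z|\,k\big(V_1\rtimes(H_1/Z)\big).$$
For a prime $\ell\ne p$, the order of $C_{H_1/Z}(O_{\ell'}(V_1))$ has the same $\ell$-part as the order of $C_K(O_{\ell'}(V_1))=C_H(O_{\ell'}(V))$. The induction hypothesis now yields (A4.1). ∎

**A5.** Let $S$ be solvable, with Fitting subgroup $F$. By Gaschütz's theorem, $H=S/F$ acts faithfully on $V=F/\Phi(F)$. By A1,
$$k(S)\le|\Phi(F)|\,k(S/\Phi(F))\le|\Phi(F)|\,k(V\rtimes H).$$
For each prime $p$ dividing $|F|$, let $I_p$ be a Sylow $p$-subgroup of $C_S(O_{p'}(V))$. Lemma A4 then gives $k(S)\le\prod_p|I_p|$.

The group $I_p$ contains $O_p(F)$, and it centralizes $O_{p'}(F)$ by coprime action. For $\ell\ne p$ it follows that $[I_p,I_\ell]\le C_S(F)=Z(F)$. So $I_\ell$ normalizes $I_pZ(F)=I_p\times O_{p'}(Z(F))$, and hence normalizes $I_p$. By symmetry $[I_p,I_\ell]\le I_p\cap I_\ell=1$. Thus $\prod_pI_p$ is a nilpotent subgroup of order at least $k(S)$, which proves (1.2.1). ∎

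## References

[1] Tom Apostol, *Introduction to analytic number theory*, Springer, 1976.

[2] Armand Borel and Jacques Tits, *Éléments unipotents et sous-groupes paraboliques de groupes réductifs I*, Inventiones math. 12 (1971), 95–104.

[3] Daniela Bubboloni and Cheryl Praeger, *Normal coverings of finite symmetric and alternating groups*, J. Combin. Theory Ser. A 118 (2011), 2000–2024.

[4] Roger Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

[5] John Conway, Robert Curtis, Simon Norton, Richard Parker and Robert Wilson, *Atlas of finite groups*, Clarendon Press, 1985.

[6] Patrick Gallagher, *The number of conjugacy classes in a finite group*, Math. Z. 118 (1970), 175–179.

[7] David Gluck, Kay Magaard, Udo Riese and Peter Schmid, *The solution of the k(GV)-problem*, Journal of Algebra 279 (2004), 694–719.

[8] Daniel Gorenstein, Richard Lyons and Ronald Solomon, *The classification of the finite simple groups, Number 3*, Amer. Math. Soc., 1998.

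[9] Nathan Jacobson, *Finite-dimensional division algebras over fields*, Springer, 1996.

[10] Evgeny Khukhro and Victor Mazurov (editors), *Unsolved problems in group theory. The Kourovka Notebook*, arXiv:1401.0300.

[11] Martin Liebeck and László Pyber, *Upper bounds for the number of conjugacy classes of a finite group*, Journal of Algebra 198 (1997), 538–562.

[12] Gunter Malle, Gabriel Navarro and Geoffrey Robinson, *Conjugacy class numbers and π-subgroups*, Pacific J. Math. 311 (2021), 135–164.

[13] Olaf Manz and Thomas Wolf, *Representations of solvable groups*, London Math. Soc. Lecture Note Series 185, 1993.

[14] Robert Steinberg, *Endomorphisms of linear algebraic groups*, Memoirs Amer. Math. Soc. 80, 1968.

[15] Sam Tertooy, *Class numbers and nilpotent subgroups of PGL(2,q)*, arXiv:2606.21404 (2026).

[16] Harold Ward, *On Ree's series of simple groups*, Trans. Amer. Math. Soc. 121 (1966), 62–89.

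[17] Quanfu Yan, *An answer to Thompson's question on nilpotent injectors and conjugacy classes*, arXiv:2612.03674 (2026).
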